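# Order-Optimal Delay of Unlocking CSMA Without Cluster Assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Unlocking CSMA (U-CSMA) policy of Lotfinezhad and Marbach on the torus interference graph at load $1-\epsilon$. Their delay bound $O(\epsilon^{-3})$ does not depend on the network size, but it rests on two unproved assumptions about clusters of active links. We prove two bounds that use no such assumption. First, the unmodified policy, with a suitable uniform attempt rate and unlocking period, has delay $O(\epsilon^{-18})$ on all large toruses. This follows from a polynomial bound on the time that classical CSMA needs to approach a maximum schedule from any initial schedule. Second, if links restart in the order in which they hear a busy tone sent by rare random links, the delay is $O(1/\epsilon)$, which is optimal among all scheduling policies. Whether the unmodified policy attains the exponent 3 remains open.

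## I. Introduction

A scheduling policy for a large wireless network should

- a) support every load below capacity,
- b) keep the delay bounded as the network grows, and
- c) be simple and distributed.

Property b) is called *order-optimality*. Classical CSMA has properties a) and c). On an $n\times n$ torus at high load, however, it stays near one of the two checkerboard schedules for a very long time, and the other half of the links starve.

Lotfinezhad and Marbach [1] proposed U-CSMA, which silences the network every $T$ time units and then restarts CSMA. They derive that, for large networks and attempt rates, the fraction of active links is within $O(1/\sqrt t)$ of $1/2$ at time $t$ after a restart. This gives delay $O(\epsilon^{-3})$ at load $1-\epsilon$. Both statements are conditional on a *regularity assumption* and a *randomness assumption* about cluster boundaries. To our knowledge, neither assumption has been proved, and no unconditional polynomial delay bound for U-CSMA has been published.

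This paper makes two contributions.

- a) **Unmodified U-CSMA.** From any initial schedule, classical CSMA with attempt rate $z$ brings the mean fraction of active links within
$$O\Big(z^{-1/7}+\big(z^{3/2}\log z\,/\,t\big)^{1/6}\Big)$$
of $1/2$. Hence U-CSMA has order-optimal delay $O(\epsilon^{-18})$. This removes both assumptions of [1], at the cost of a larger exponent.
- b) **Staggered restart.** Changing only the order in which links restart gives delay $O(1/\epsilon)$, with a matching lower bound. This removes both assumptions and lowers the exponent from 3 to 1. All links still use the same attempt rate, and none knows its position or parity.

Section II reviews earlier work, and Section III gives the model. Section IV explains the ideas, and Section V states the results. Section VI introduces the objects that replace the cluster assumptions, and Section VII concludes. The proofs are in the appendices.

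## II. Related Work

*Random Access Policies:* Adaptive CSMA is throughput-optimal [2], [3]. Fast mixing gives good delay at low load [4]. At high load, the delay of classical CSMA on an even $n\times n$ torus grows at least like $\epsilon^{-n+o(1)}$ as $\epsilon\to0$ [5]. Low delay has been obtained through other mechanisms, including a queue-based scheme for graphs of polynomial growth [6], virtual channels [7], and updates based on past states [8]. These results concern different policies and do not give the bounds of [1].

*Dynamics of Schedules:* Classical CSMA is the Glauber dynamics of the hard-core model, which mixes exponentially slowly on the torus for large $z$ [9]. On some graph families, even approximating a maximum schedule in this way takes superpolynomial time [10]. The use of entropy dissipation in place of mixing goes back to Holley [11]. It was used to find large independent sets in locally sparse graphs in [12], [13], with guarantees that do not approach the optimum on the torus.

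We combine entropy dissipation with multicommodity flows [14]. Our flows are guided by the principle, due to Aizenman [15] and Higuchi [16], that interfaces in two dimensions must fluctuate. For the zero-temperature Ising model, the analogue of the $1/\sqrt t$ law is stated as an expectation in [17]. Recent results on low-temperature Ising dynamics treat biased initial states [18] and plus boundary conditions [19].

Our staggered restart uses the relayed busy tones of [1, Sec. V]. Growing regions from random centres is a standard way to decompose a graph; see, e.g., [20].

## III. Network and CSMA Policy Model

### A. Network Model

We use the model of [1]. The interference graph is the torus $(\mathbb Z/n\mathbb Z)^2$, with $n$ even or odd. It has $L=n^2$ links, each interfering with its four neighbours. A *schedule* is an independent set of this graph, and its links are *active*. The backlog $Q_l(t)$ of link $l$ starts from a finite value and drains at unit rate while $l$ is active and $Q_l>0$.

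At most $A_{\max}$ packets arrive at a link in a unit of time. For each $\alpha>0$ there is an integer $k_\alpha\ge1$ such that, over any interval of length at least $k_\alpha$, the mean arrival rate given the past is within $\alpha$ of $\lambda$. For Bernoulli arrivals at integer times, one may take $k_\alpha=1$ if only intervals of integer length are used, and we then take $T$ to be an integer.

Let $\mu_{\max}$ be the maximum uniform throughput. Random translates of a checkerboard with one row and one column removed show that $1/2-1/n\le\mu_{\max}\le 1/2$. We write $\lambda=(1-\epsilon)\mu_{\max}$ with $0<\epsilon\le1/2$, and put
$$\overline Q_l=\limsup_{t\to\infty}\frac1t\int_0^t\mathbb E\,Q_l(s)\,ds .$$
The average delay is $\overline Q_l/\lambda$, which has the same order as $\overline Q_l$.

### B. Classical CSMA and U-CSMA

A link is *free* if it and its neighbours are inactive. Under classical CSMA, free links become active at rate $z$, and active links stop at rate 1, regardless of the queues. U-CSMA runs this process and resets it to the empty schedule at times $0,T,2T,\dots$.

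Let $\theta_L(t,z)$ be the fraction of active links at time $t$, and let $\delta_L(t,z)=1/2-\theta_L(t,z)$. The letter $C$ denotes absolute constants that may change from line to line.

## IV. Overview of Main Results

### A. U-CSMA with Simultaneous Restart

For large $z$, a schedule consists of checkerboard regions separated by *walls*, and $\delta_L$ is roughly the density of walls. If this density is much larger than $1/w$, then a typical wall has an obstacle within distance $w$ on each side.

We show that a piece of wall of length at most of order $w^2\sqrt z$ can be pushed this far, in at least one direction, while losing only a constant factor of stationary weight. When the wall meets an obstacle, a local exchange adds an active link. A high density of walls therefore forces a high rate of entropy dissipation, which cannot last long. The argument applies to walls of every shape.

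### B. U-CSMA with Staggered Restart

A simultaneous restart creates very small checkerboard regions, which then grow slowly. The following rule creates large regions at once. Fix a small $\gamma>0$, and put $\Delta=\gamma^7$ and $R=\lceil\gamma^{-2}\rceil$. At each unlocking time:

1. All links stop. Each independently becomes a *seed* with probability $\gamma^2$.
2. Seeds restart CSMA immediately and send a busy tone to their neighbours.
3. Any other link restarts CSMA, and relays the tone, a time $\Delta$ after first hearing it.
4. Links that are still waiting after time $R\Delta$ restart then.

Thus link $l$ restarts after time $\Delta\min(d_l,R)$, where $d_l$ is its distance to the nearest seed.

## V. Performance Analysis

### A. Convergence to Maximum Schedules

**Proposition 1.** *There is an absolute constant $C_1\ge1$ such that, for all $z\ge2$, $n\ge z$, $t>0$ and every initial schedule, classical CSMA satisfies*
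$$\mathbb E\,\delta_L(t,z)\le C_1\left[z^{-1/7}+\left(\frac{z^{3/2}\log z}{t}\right)^{1/6}\right].$$

*Proof.* See Appendix A.

### B. Delay-Throughput Trade-off

Below, $C_2$ is a constant that depends only on $A_{\max}$.

**Proposition 2.** *Suppose that $z\ge(8C_1/\epsilon)^7$, $T\ge(10C_1/\epsilon)^6z^{3/2}\log z$ and $n\ge z$. Under U-CSMA, every link satisfies*
$$\overline Q_l\le C_2\,\frac{T+k_{\epsilon/16}}{\epsilon}.\tag{1}$$

*Proof.* See Appendix B.

The smallest admissible parameters give $T=O(\epsilon^{-33/2}\log(1/\epsilon))$. For Bernoulli arrivals the delay is therefore $O(\epsilon^{-18})$. The arrival parameter $k_{\epsilon/16}$ is added to the period in (1), whereas it multiplies the period in [1].

**Proposition 3.** *(a) There is an absolute constant $c>0$ such that, with $\gamma=c\epsilon$, U-CSMA with staggered restart satisfies (1) for all $T\ge1$, $z\ge\gamma^{-8}$ and $n\ge z$. For $T=1$ and Bernoulli arrivals, its delay is $O(1/\epsilon)$.*

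*(b) For independent Bernoulli arrivals and $n\ge\max(4,1/\epsilon)$, every scheduling policy has a link with delay $\Omega(1/\epsilon)$.*

*Proof.* See Appendix C.

### C. Discussion

Proposition 1 does not prove the $1/\sqrt t$ law of [1], and it gives no information when $z\to\infty$ with $t$ fixed. A bound that holds for every initial schedule must deteriorate with $z$. Indeed, in a schedule made of wide diagonal stripes of the two checkerboards, every inactive link has at least two active neighbours, so the stripes freeze as $z\to\infty$. A proof of the $1/\sqrt t$ law would have to use the empty initial schedule.

## VI. Walls Between Clusters

### A. Definitions and Notation

Fix an integer $w$ with $2\le w\le c_0z^{1/7}$, where $c_0$ is a small absolute constant. Put
$$K=64w^2,\qquad \ell=\lceil16w^2\sqrt z\,\rceil .$$
Taking $c_0$ small makes $\ell/K$ and $z/\ell$ as large as we wish. Our constructions stay within distance $O(\ell)$ of the origin. Since $n\ge z$, we may describe them in the plane.

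We use diagonal coordinates. Links are the points $(i,j)$ with $i\equiv j\pmod 2$, and the neighbours of $(i,j)$ are $(i\pm1,j\pm1)$. We call $i$ the *column* and $j$ the *height*. *Strip $k$* consists of columns $k$ and $k+1$. It is a path with one link at each height.

To *scan* a strip from an active link, upward or downward, is to find the next active link of the strip in that direction. If its vertical distance is $g$, the scan has *excess* $r=\lceil(g-3)/2\rceil\ge0$. The link found is in the other column exactly when $g$ is odd, and then $g=3+2r$. If no active link lies within distance $\ell$, the scan finds nothing and $r=\infty$.

Let $\mathcal M$ be the set of schedules containing the *marked pair* $p_0=(0,0)$, $p_1=(1,-3)$. For such a schedule we define points $p_i=(i,y_i)$, called *upper* for even $i$ and *lower* for odd $i$.

For $k=1,2,\dots$, scan strip $k$ from $p_k$, downward if $p_k$ is upper and upward if it is lower. Let $r_k$ be the excess, and let $S_k=r_1+\dots+r_k$, with $S_0=0$. If the link found is in column $k+1$, call it $p_{k+1}$ and continue. Otherwise stop. Strip $k$ is *long* if
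$$r_k\ge S_{k-1}+2w^2 .$$
The same definitions apply on the left, to strips $-1,-2,\dots$, starting from $p_0$ and summing outward.

The *wall* consists of $p_0$, $p_1$ and the points reached through strips with $|k|\le\ell+2$ and $S_k\le K$. All its heights are $O(K)$.

Neighbouring wall points are consecutive active links of their strip. So the wall can be *retraced* in both directions from any one of its points, if we know whether that point is upper or lower. In particular, in a fixed schedule, a given link lies on the walls of $O(\ell)$ translates of the marked pair.

### B. Tips and Necks

A *tip* is a strip $k$ with $|k|\le\ell+2$ and $S_k\le K$ whose scan finds a link in the column where it started.

A *neck* is an upper wall point $p_i=(i,h)$ such that $(i,h+2)$ is inactive and, on each side of $p_i$, one of the following holds:

- the wall contains the fourth point from $p_i$ on that side, or
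- the wall contains the first or third point $p_c$ from $p_i$ on that side, and $(c,h+3)$ is inactive.

Let $\mathcal B\subset\mathcal M$ be the set of schedules with a tip or a neck. Let $\mathcal A\subset\mathcal M$ be the set of schedules such that

1. some link $(0,2s)$ and some link $(1,-3-2s')$, with $1\le s,s'\le w$, are inactive,
2. no scanned strip with $|k|\le5$ is long, and
3. there is no tip.

Lemmas 3 and 4 in Appendix D bound the probabilities of $\mathcal B$ and $\mathcal A$. They take the place of the two assumptions in [1].

## VII. Conclusion

U-CSMA has order-optimal delay on the torus, polynomial in $1/\epsilon$, without any assumption on its clusters. With a staggered restart it attains the optimal order $1/\epsilon$. The main remaining problem is to determine the true exponent under simultaneous restart.

## Appendix A: Proof of Proposition 1

We may assume that $z$ is large, since $\delta_L\le1/2$. Classical CSMA is reversible for the weights $\pi(\eta)=z^{|\eta|}$.

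Throughout the appendices, $\nu$ is a probability distribution on schedules that is invariant under all automorphisms of the torus. Put
$$f=\sqrt{\nu/\pi},\qquad \delta(\nu)=\tfrac12-\nu(0\text{ is active}),\qquad D=\sum_{\eta\ni0}\pi(\eta)\big(f(\eta)-f(\eta\setminus0)\big)^2 .$$
We first show that
$$\delta(\nu)\le C\big(w^{-1}+w^6z^{3/2}D\big)\qquad\text{for all real }0<w\le c_0z^{1/7}.\tag{2}$$
It suffices to treat integers $w\ge2$.

### A. From Idle Edges to Marked Pairs

An edge is *idle* if both its links are inactive, which has probability $2\delta(\nu)$. In this paragraph only, we use the original coordinates. Suppose that the edge between $(0,0)$ and $(1,0)$ is idle, and that none of $(0,0)$, $(1,0)$, $(0,1)$ is free. Each end of the edge has an active neighbour. These two neighbours are a knight's move apart, unless they are $(-1,0)$ and $(2,0)$. In that case one of $(0,1)$, $(1,1)$, $(0,2)$ is active, and it is a knight's move from one of them.

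Every pair of links a knight's move apart is the image of the marked pair under an automorphism. Also, the definition of $D$ gives $z\,\nu(0\text{ is free})\le2+2D$. Hence
$$\delta(\nu)\le C\big(\nu(\mathcal M)+(1+D)/z\big).\tag{3}$$

### B. Bounding the Probability of a Marked Pair

On $\mathcal M$ the link $(0,-2)$ is inactive. So the event that $\mathcal M$ holds and $(0,2),\dots,(0,2w)$ are all active has $w$ disjoint vertical translates, and its probability is at most $1/w$. The same argument applies below $p_1$.

A long strip gives an active link followed by at least $4w^2$ inactive links of that strip. For a fixed link this has probability $O(w^{-2})$, again by disjointness of translates. By retracing, each link starts a scan with $|k|\le5$ for only $O(1)$ translates of the marked pair. Thus, by translation invariance, condition 2 in the definition of $\mathcal A$ fails with probability $O(w^{-2})$.

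It follows that $\nu(\mathcal M)\le C/w+\nu(\mathcal B)+\nu(\mathcal A)$. Lemmas 3 and 4 now give
$$\nu(\mathcal M)\le\frac Cw+\frac{Cw(\ell+K^3)}z\,\nu(\mathcal M)+\frac{CwK^2}z+C\big(w\ell K^4+w\ell Kz+w^2\ell^2\sqrt z\big)D .$$
For small $c_0$, the coefficient of $\nu(\mathcal M)$ on the right is at most $1/2$. The third term is $O(1/w)$, and the coefficient of $D$ is $O(w^6z^{3/2})$. Together with (3), this proves (2).

### C. Final Step

Let $u$ be the function of Lemma 1. Put $\tau=z^{3/2}\log z$ and $\phi(t)=z^{-1/7}+(\tau/t)^{1/6}$. Apply (2) to the law of the schedule averaged over $[t,2t]$ and over automorphisms. By Lemma 1,
$$u(2t)\le\delta(\nu)+z^{-1/7}\le z^{-1/7}+\frac Cw+\frac{Cw^6\tau}{4t}\,u(t).$$
Choosing $w=\min\{c_0z^{1/7},(t/(C\tau))^{1/6}\}$ gives $u(2t)\le u(t)/4+C\phi(t)$ for all $t>0$. Since $\phi(t/2)\le2\phi(t)$ and $u$ is bounded, iteration gives
$$u(t)\le C\sum_{j\ge0}4^{-j}2^{j+1}\phi(t)=4C\phi(t).$$
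Finally, $\mathbb E\,\delta_L(t,z)\le3u(t)$. ∎

## Appendix B: Proof of Proposition 2

By translation invariance and Proposition 1, each link is active for a mean fraction of the period that is at least
$$\frac12-C_1\Big[z^{-1/7}+\frac65\Big(\frac{z^{3/2}\log z}T\Big)^{1/6}\Big]\ge\frac12-\frac\epsilon4 .$$
Lemma 5 gives (1). ∎

## Appendix C: Proof of Proposition 3

*(a)* Construct CSMA from independent Poisson clocks, with an attempt clock of rate $z$ and a stop clock of rate 1 at each link. Fix an edge $\{x,y\}$, and let $t_0=(R+1)\Delta$. Consider two events.

- $E_1$: $d_x\le R-3$, and only one seed $o$ lies within distance $d_x+4$ of $x$.
- $E_2$: within distance $R$ of $x$, no stop clock rings before $t_0$, and each attempt clock rings within time $\Delta$ after its link restarts.

We have $P(d_x>r)\le e^{-\gamma^2r^2}$ for $r\le R$, so $\mathbb E\min(d_x,R)\le C/\gamma$. Reveal the links in order of distance from $x$ until a seed appears. Only $O(d_x+1)$ unrevealed links lie within distance $d_x+4$, and each is a seed with probability $\gamma^2$. Hence $P(E_1^c)\le C\gamma$. Also,
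$$P(E_2^c)\le CR^2(t_0+e^{-z\Delta})\le C\gamma .$$

Suppose that both events hold. Let $v$ lie on a shortest path from $o$ to $x$ or to $y$. By the triangle inequality, every other seed is at least 3 farther from $v$ than $o$ is. So $o$ is the nearest seed of $v$ and of its neighbours, and each neighbour $v'$ has $d_{v'}=d_v\pm1$.

We claim that if $d_v$ is even, then $v$ becomes active within time $\Delta$ of its restart and stays active until $t_0$, while if $d_v$ is odd, then $v$ stays inactive until $t_0$. We use induction on $d_v$. If $d_v$ is odd, a neighbour closer to $o$ is already active when $v$ restarts. If $d_v$ is even, the closer neighbours stay inactive, and the others have not yet restarted when $v$ first attempts. This proves the claim.

So one of $x,y$ is active at time $t_0$. By symmetry, $\mathbb E\,\delta_L(t_0,z)\le C\gamma$. After $t_0$ the process is classical CSMA, and Lemma 1 gives
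$$\mathbb E\,\delta_L(t,z)\le3\big(\mathbb E\,\delta_L(t_0,z)+z^{-1/7}\big)\le C\gamma\qquad(t_0\le t<T).$$
Since $t_0/T\le C\gamma$, each link is active for a mean fraction at least $1/2-C\gamma$ of the period. For small $c$, Lemma 5 applies.

*(b)* Let $W_m$ be the total backlog of two interfering links just before the arrivals at time $m$. Under any policy, $W_{m+1}\ge(W_m+B_m-1)^+$, where the $B_m$ are independent Binomial$(2,\lambda)$ variables. So $W_m$ dominates a reflected walk that moves up with probability $\lambda^2$ and down with probability $(1-\lambda)^2$. The stationary mean of this walk is $\lambda^2/(1-2\lambda)$. This is $\Omega(1/\epsilon)$, because $\lambda\ge1/8$ and $1-2\lambda\le\epsilon+2/n\le3\epsilon$. The total backlog throughout $(m,m+1)$ is at least $W_{m+1}$, which completes the proof. ∎

## Appendix D: Lemmas

**Lemma 1.** *Let $z$ be large and $n\ge z$. Let $\nu_t$ be the law of classical CSMA at time $t$, from any initial law, and let $H(\nu_t)$ be its entropy. Put $\bar\delta(t)=\mathbb E\,\delta_L(t,z)$ and*
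$$u(t)=\bar\delta(t)+z^{-1/7}-\frac{H(\nu_t)}{L\log z}.$$
*Then $u$ is nonincreasing, and*
$$\tfrac13\big(\bar\delta(t)+z^{-1/7}\big)\le u(t)\le\bar\delta(t)+z^{-1/7}.$$
*If $\nu$ is the average of $\nu_s$ over $s\in[t,2t]$ and over automorphisms, then $D\le u(t)\log z/(4t)$.*

*Proof.* A schedule is determined by its idle edges and the state of one link. The $2L$ edges are idle with average probability $2\bar\delta$. Subadditivity and concavity of entropy give
$$\frac{H(\nu_t)}L\le4\bar\delta\log\frac e{2\bar\delta}+\frac{\log2}L\le\frac23\max(\bar\delta,z^{-1/7})\log z .$$
The last step uses $4/7<2/3$ and the fact that $x\log(e/(2x))$ increases on $[0,1/2]$. This proves the bounds on $u$.

Up to an additive constant, $u(t)L\log z$ equals $\sum_\eta\nu_t(\eta)\log(\nu_t(\eta)/\pi(\eta))$. Write $a=\nu_t(\eta)$ and $b=z\nu_t(\eta\setminus x)$. Then
$$-u'(t)L\log z=\sum_x\sum_{\eta\ni x}(a-b)\log\frac ab\ge4\sum_x\sum_{\eta\ni x}(\sqrt a-\sqrt b)^2 .$$
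The last double sum is a convex function of the law. It is invariant under automorphisms, and it equals $LD$ at $\nu$. Integrate over $[t,2t]$ and use $u(2t)\ge0$. ∎

A *step* adds or deletes one active link $x$. Its *profile* is the one of its two schedules that contains $x$, translated so that $x$ is at the origin.

**Lemma 2.** *Assign to each schedule $\eta$ in a set $E$ a random path of steps starting at $\eta$. Give each path the weight $\pi(\eta)$ times its probability, and let $W(\xi)$ be the total weight of the paths ending at $\xi$. Divide the steps into two classes. Suppose that each path has at most $N_i$ steps of class $i$, and that for every $\zeta$ the steps of class $i$ with profile $\zeta$ carry total weight at most $\Gamma_i\pi(\zeta)$. Then*
$$\nu(E)\le3\sum_\xi\frac{W(\xi)}{\pi(\xi)}\,\nu(\xi)+3(N_1\Gamma_1+N_2\Gamma_2)D .$$

*Proof.* For a path from $\eta$ to $\xi$, the Cauchy–Schwarz inequality gives
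$$f(\eta)^2\le3f(\xi)^2+3\sum_{i=1}^2N_i\sum_{\text{steps of class }i}(\text{change in }f)^2 .$$
Sum this with the path weights, and use the translation invariance of $f$. ∎

**Lemma 3.** *We have*
$$\nu(\mathcal B)\le\frac Cz\big[(\ell+K^3)\,\nu(\mathcal M)+K^2\big]+C(\ell K^4+\ell Kz)D .$$

*Proof.* To each $\eta\in\mathcal B$ we assign one *exchange* $(X,Y)$. Here $Y$ is an independent set of inactive links, $X$ is disjoint from $Y$ and contains all active neighbours of $Y$, and $|Y|=|X|+1$. Links of $X$ need not be active. The exchange leads to the schedule $(\eta\setminus X)\cup Y$.

*1) The exchange at a tip.* By symmetry, consider a tip $k\ge1$ with $p_k$ upper. Let the scan find $(k,y)$, and take
$$Y=\{(k,j):y<j<y_k\},\qquad X=\{(k-1,j):y+3\le j\le y_k-3\}.$$
The scan shows that $Y$ is inactive and has no active neighbour in column $k+1$. The two neighbours of $Y$ in column $k-1$ that lie outside $X$ are adjacent to $(k,y)$ or to $p_k$, so they are inactive. Since $p_{k-1}$ is the first active link below $p_k$ in strip $k-1$, it belongs to $X$.

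*2) The exchange at a neck $p_i=(i,h)$.* We use the first of the following five cases that applies.

- **(i)** If $(i,h+2)$ is free, take $X=\emptyset$ and $Y=\{(i,h+2)\}$.

Otherwise one of $(i\pm1,h+3)$ is active. By symmetry, assume that $(i+1,h+3)$ is. For $c\in\{i-1,i+1,i+3\}$, let $c'$ be the column next to $c$ that is farther from $i$, and put
$$Y_c=\{(c,j):y_{c'}-1\le j\le h+1\},\qquad X_c=\{(c',j):y_{c'}\le j\le h\}.$$
We use these sets only when $(c,h+3)$ is active. The definition of a neck then ensures that $p_{c'}$ is on the wall.

Moreover, $y_{c'}\le h$. This is because $p_{c'}$ is the first active link above $p_c$ in their strip, and $(c,h+3)$ is above $p_c$. (For $c=i+3$, use $y_{i+3}<y_{i+2}\le h$.) So $|Y_c|=|X_c|+1$, and the active neighbours of $Y_c$ in column $c'$ lie in $X_c$. For $c=i\pm1$, the set $Y_c$ is inactive, and its only active neighbour in column $i$ is $p_i$.

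- **(ii)** If $(i-1,h+3)$ is active, take $Y=Y_{i+1}\cup Y_{i-1}$ and $X=X_{i+1}\cup X_{i-1}\cup\{p_i\}$.
- **(iii)** If some $x\in X_{i+1}$ is inactive, take $Y=Y_{i+1}$ and $X=(X_{i+1}\setminus\{x\})\cup\{p_i\}$.
- **(iv)** If $(i+3,h+3)$ is active, take $Y=Y_{i+1}\cup Y_{i+3}$ and $X=X_{i+1}\cup X_{i+3}\cup\{p_i\}$. Each link of $Y_{i+3}$ lies between $p_{i+3}$ and $p_{i+2}$ or is adjacent to the fully active set $X_{i+1}$, so it is inactive. Its active neighbours in column $i+2$ lie in $X_{i+1}$.
- **(v)** In the remaining case, $(i+2,h)$ is active, while $(i-1,h+3)$ and $(i+3,h+3)$ are inactive. Take $X=\{(i+1,h+3)\}$ and $Y=\{(i,h+2),(i+2,h+2)\}$.

Up to translation, an exchange is determined by its case, its orientation and at most two height differences of size $O(K)$. So there are $O(K^2)$ shapes, each with $O(K)$ links.

*3) The paths.* Add the links of $Y$ one at a time, from bottom to top in each column, beginning with $Y_{i+1}$ in cases (ii)–(iv). Before each addition, *process* the unprocessed neighbours of that link in $X$, by deleting those that are active. If $p_i$ is among them, process it last.

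Suppose that $m_X$ given links have been processed and $m_Y$ given links have been added. The initial schedules that lead to a given current schedule $\zeta$ differ only on the processed links. Since $m_X\le z$, their total weight is at most
$$(1+z)^{m_X}z^{-m_Y}\pi(\zeta)\le e\,z^{m_X-m_Y}\pi(\zeta).\tag{4}$$

At the larger schedule of a step we have $m_X\le m_Y$, with two exceptions in cases (ii) and (iv). These are the deletion of $p_i$ and the addition that follows it, where $m_X=m_Y+1$. Put these steps in class 2 and all others in class 1. Then $N_1=O(K)$ and $N_2=2$.

Fix a profile. For class 1, there are $O(K^3)$ choices of the shape and of the position of the step within it. For class 2, the links handled so far depend only on the orientation and on $h-y_{i+2}$, which gives $O(K)$ choices. In both classes these choices locate a wall point. Given the initial schedule as seen from that point, retracing leaves $O(\ell)$ positions for the marked pair, and each accounts for at most one path. By (4), we may take
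$$\Gamma_1=C\ell K^3,\qquad\Gamma_2=C\ell Kz .$$

*4) The endpoints.* By (4), each exchange contributes at most $(e/z)\pi(\xi)$ to $W(\xi)$. We count the exchanges that can end at $\xi$.

Cases (i) and (v) leave the wall intact. They require $\xi\in\mathcal M$ and give $O(\ell)$ possibilities.

Every other exchange deletes a wall point. There are $O(K^2)$ exchanges that delete a wall point at a prescribed position. In particular, $O(K^2)$ exchanges delete $p_0$ or $p_1$.

For the rest, $\xi\in\mathcal M$, and the exchange lies on one side of the marked pair. In its column nearest to that pair it only deletes links, one of which is a wall point $q$. So the scans in $\xi$ agree with those in $\eta$ up to the scan that found $q$, and that scan now runs past $q$.

Let $r'_k$ be the excesses in $\xi$. If $q$ was found in strip $k$, its excess in $\eta$ was less than $r'_k$ and at most $K$. So the number of possible positions of $q$ on each side is at most $\sum_k\min(r'_k,K+1)$, summed over the strips whose preceding excesses total at most $K$. This sum is at most $2K+1$, which gives $O(K^3)$ exchanges.

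Therefore
$$W(\xi)\le\frac Cz\big[(\ell+K^3)\mathbf 1_{\mathcal M}(\xi)+K^2\big]\pi(\xi),$$
and Lemma 2 completes the proof. ∎

**Lemma 4.** *We have $\nu(\mathcal A)\le Cw\,\nu(\mathcal B)+Cw^2\ell^2\sqrt z\,D$.*

*Proof.* To *raise* a wall point is to move it up by 2, as follows. An upper point is raised by deleting it, provided that the next link above it in its column is active. A lower point is raised by adding the next link above it in its column, which is allowed when both adjacent strips have positive excess. In both cases, neighbouring wall points remain consecutive active links of their strip.

For $a<0<b$, raising all of $p_{a+1},\dots,p_b$ changes only the excesses $r_a$ and $r_b$, each by one. The change is $+1$ for even strips on the right and odd strips on the left. Call these strips *growing*, and the others *shrinking*.

*1) Reservoirs.* For $\eta\in\mathcal A$ we choose on each side a set $I$ of strips of one parity, called the *reservoir*, and a number $\kappa>0$. We describe the right side.

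Let $k_0$ be the first $k$ with $S_k\ge6w^2$ or $k=\ell$. Examine the strips in order, stopping at the first long strip or after strip $k_0+2$. At a strip that is not long, $S_k+2w^2$ less than doubles. So $S_k<62w^2$ at every examined strip that is not long. Since there is no tip, the wall continues through each such strip. There are three types of outcome.

- *Long:* a long strip $k$ is met. Then $k\ge6$. If it is shrinking, take $I=\{k\}$ and $\kappa=z^{-1/2}$. Otherwise let $I$ consist of the growing strip nearest to strip 0, and take $\kappa=z^{1/2}$.
- *Flat:* no long strip is met and $k_0=\ell$. Let $I$ be the set of growing strips among the first $\ell-1$, and take $\kappa=1$.
- *Rough:* no long strip is met and $k_0<\ell$. Then $6w^2\le S_{k_0}<2S_{k_0-1}+2w^2$, so $S_{k_0-1}>2w^2$. Among the first $k_0-1$ strips, let $I$ be the parity class with the larger total excess $\sigma$, taking the even class in a tie. Thus $\sigma\ge w^2$. With $\beta=\sqrt z\,\sigma/(\sigma+|I|)$, take $\kappa=\beta$ if $I$ is growing and $\kappa=1/\beta$ if it is shrinking.

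Write $I_-,\kappa_-$ for the left side and $I_+,\kappa_+$ for the right side. The half-turn $(i,j)\mapsto(1-i,-3-j)$ preserves $\nu$ and $\mathcal A$. It sends strip $k$ to strip $-k$, so it interchanges growing and shrinking strips and inverts $\kappa_-\kappa_+$. Hence $\nu(\mathcal A)\le2\nu(\mathcal A^+)$, where
$$\mathcal A^+=\{\eta\in\mathcal A:\kappa_-\kappa_+\le1\}.$$

*2) The paths.* Start from $\xi_0=\eta\in\mathcal A^+$, and keep its reservoirs fixed. Stop at $\xi_s$ if some upper point $(i,h)$ with $\min I_-<i\le\max I_+$ has $(i,h+2)$ inactive. Otherwise choose $a\in I_-$ and $b\in I_+$ independently. A strip is chosen with probability proportional to $r_k+1$ in a growing reservoir, and proportional to $r_k$ in a shrinking one. A reservoir with one strip always uses that strip. We call each such choice a *move*.

Stage $s$ produces $\xi_{s+1}$ by raising $p_{a+1},\dots,p_b$. Sweep from left to right if $\kappa_-\le1$, and from right to left otherwise. Postpone each lower point until the next upper point has been raised, if that point is to be raised at all. Every step is then allowed.

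By condition 1 in the definition of $\mathcal A$, column 0 forces a stop at some $s<w$. So a path has at most $2w\ell$ steps.

*3) Each path ends at a neck.* Regard the final schedule $\xi_s$ as having its marked pair translated by $(0,2s)$. Let $p_i=(i,h)$ cause the stop. Each partial sum of excesses has increased by less than $w$, so the wall still passes through all examined strips that were not long. This provides four wall points beyond $p_i$ on each side, except possibly near a shrinking long strip.

Suppose that such a strip $k$ is on the right, and that $i=k-1$ or $i=k-3$. The left side is symmetric. If $i=k-3$ and $(k-2,h+3)$ is inactive, the neck condition holds on the right. Otherwise $y_k<y_{k-1}\le h$, and
$$0<h+3-y_k\le6+2S_{k-1}.$$
The current excess of strip $k$ is at least $S_{k-1}+w^2$. So the next active link above $p_k$ in that strip is at distance at least $2S_{k-1}+2w^2+2$, and $(k,h+3)$ is inactive. Thus $p_i$ is a neck, and $\xi_s$ lies in the translate of $\mathcal B$ by $(0,2s)$.

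*4) The weight that reaches a schedule.* Given $s$ and the excesses after $s$ moves, there are only $O(1)$ possibilities for the type and reservoir of a side.

- In the rough type, $k_0$ is the first strip where the current partial sum reaches $6w^2+s$ if $I$ is growing, or $6w^2-s$ if $I$ is shrinking.
- A shrinking long strip has current excess at least $w^2$, and the preceding excesses total at most $64w^2$. This leaves at most 65 candidates.
- In the other cases the reservoir is a fixed set.

Fix one possibility on each side that arises from some $\eta\in\mathcal A^+$. This also fixes the initial total excess $\sigma$ of each reservoir, and hence $\kappa_\pm$.

A stage loses one active link if both moves are growing, gains one if both are shrinking, and otherwise preserves their number. So if we *charge* $z^{1/2}$ to a growing move and $z^{-1/2}$ to a shrinking move, then $\pi(\xi_0)/\pi(\xi_s)$ is the product of all charges. Also, $\xi_s$ and the moves determine $\xi_0$, since each stage can be undone along the retraced wall.

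Consider move $t+1$ in one reservoir, with the excesses after that move given. Summing probability times charge over the chosen strip gives
$$\sqrt z\,\frac{\sigma+t+1}{\sigma+t+|I|}\quad\text{(growing)},\qquad\frac1{\sqrt z}\,\frac{\sigma-t-1+|I|}{\sigma-t}\quad\text{(shrinking)},$$
where the second fraction in each product is read as 1 when $|I|=1$. These factors do not depend on the individual excesses, so they multiply when we sum backward over all moves. For $t<w$, we bound them by type.

- In the long type, the factor equals $\kappa$.
- In the flat type, it is at most $1=\kappa$, because $\sigma+t+1\le7w^2$ and $|I|\ge7w^2\sqrt z$.
- In the rough type, it is at most $\kappa(1+(t+1)/w^2)$ if $I$ is growing, and at most $\kappa(1-t/w^2)^{-1}$ if $I$ is shrinking.

Hence, for $s\le w$ and given final excesses,
$$\sum_{\text{sequences of }s\text{ moves}}(\text{probability})\times(\text{product of charges})\le3\kappa^s .\tag{5}$$
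The total weight that reaches a schedule $\xi$ after $s$ stages is therefore at most $C(\kappa_-\kappa_+)^s\pi(\xi)\le C\pi(\xi)$. By part 3, the endpoint term in Lemma 2 is at most $Cw\,\nu(\mathcal B)$.

*5) The weight carried by a step.* Consider the paths with $\kappa_-\le1$. The others have $\kappa_+\le1$ and are treated symmetrically.

Fix a profile $\zeta$. Fix also the stage $s$, the column $c$ of the changed link, and whether the link is added or deleted. There are $O(w\ell)$ such choices. The wall retraced from the point being raised meets column 0 at height $2s$ or $2s+2$. This determines the position of the changed link up to two possibilities.

The set of columns raised so far in this stage agrees with $[a+1,c]$, except within distance 1 of $c$. So, up to $O(1)$ possibilities, we can read off the excesses of $\xi_s$ with the move at $a$ applied and the move at $b$ not applied. As in part 4, these leave $O(1)$ possibilities for the reservoirs. The $s+1$ left moves and the $s$ right moves then determine $\xi_0$. We sum over the last right move, whose probabilities total at most 1.

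By the order of the sweep, $\pi(\xi_s)/\pi(\zeta)$ is at most $z$ if $a$ is growing, and at most 1 if $a$ is shrinking. In both cases this bound is $\sqrt z$ times the charge of the move at $a$. By (5), the total weight is at most
$$C\sqrt z\,\kappa_-^{s+1}\kappa_+^s\,\pi(\zeta)\le C\sqrt z\,\pi(\zeta).$$
Lemma 2, with a single class of steps, $N_1=2w\ell$ and $\Gamma_1=Cw\ell\sqrt z$, completes the proof. ∎

**Lemma 5.** *Let $T\ge1$. Suppose that in each period, given the past, link $l$ is active for a mean time of at least $(1/2-\epsilon/4)T$. Then (1) holds.*

*Proof.* We use a quadratic drift argument, as in [1]. Divide time into frames of length $F$, the smallest multiple of $T$ that is at least $k_{\epsilon/16}$. Then $F\le T+k_{\epsilon/16}$.

Let $Q$ and $Q'$ be the backlogs at the start and end of a frame. Let $A\le2A_{\max}F$ be the arrivals in the frame, and let $V\le F$ be the active time. Then $Q'\le(Q-V)^++A$, so
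$$Q'^2\le Q^2+V^2+A^2+2Q(A-V).$$
Since $\lambda\le(1-\epsilon)/2$, the mean of $A-V$ given the past is at most $-\epsilon F/8$. Summing over frames shows that the long-run average of $\mathbb E\,Q$ is at most $4(1+4A_{\max}^2)F/\epsilon$. Within a frame, the backlog exceeds $Q$ by at most $2A_{\max}F$. This gives (1). ∎
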